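# The Matrix Ville's Inequality via a Weighted Trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the maximal inequality of Wang and Ramdas for positive semidefinite matrix supermartingales, in both its time-uniform and stopped forms. Pairing the process with the inverse of the threshold matrix gives a single scalar process that detects every crossing in the Loewner order, and a telescoping sum finishes the proof. No optional stopping theorem, convergence theorem, or matrix Markov inequality is used. The argument bounds a larger event than the original one, and it also covers the backward and randomized inequalities.

## 1 Introduction

Consider integrable random $d\times d$ matrices $\mathbf Y_0,\mathbf Y_1,\dots$ that are symmetric and positive semidefinite (PSD). Write $\mathbf X\preceq\mathbf X'$ when $\mathbf X'-\mathbf X$ is PSD. The sequence is a *supermartingale* if it is adapted to a filtration $\mathcal F_0\subseteq\mathcal F_1\subseteq\cdots$ and

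$$\mathbb E(\mathbf Y_{n+1}\mid\mathcal F_n)\preceq \mathbf Y_n\qquad(n\ge0).\tag{1}$$

It is a *backward submartingale* if it is adapted to $\mathcal G_0\supseteq\mathcal G_1\supseteq\cdots$ and

$$\mathbb E(\mathbf Y_n\mid\mathcal G_{n+1})\succeq \mathbf Y_{n+1}\qquad(n\ge0).\tag{2}$$

Wang and Ramdas (2024, Theorems 3.4 and 4.3) show that either condition implies the *matrix Ville's inequality*: for every positive definite $\mathbf A$,

$$\mathbb P(\exists n,\ \mathbf Y_n\npreceq\mathbf A)\le\operatorname{tr}\big((\mathbb E\mathbf Y_0)\mathbf A^{-1}\big).\tag{MVI}$$

They reach it through a theory of stopped matrix processes, and they state that it does not in general reduce to the scalar Ville's inequality. We show that it does reduce, by way of the process

$$Z_n=\operatorname{tr}(\mathbf Y_n\mathbf A^{-1}).$$

This process is nonnegative, inherits (1) or (2), and exceeds $1$ whenever $\mathbf Y_n\npreceq\mathbf A$. The remaining scalar step fits in one display, which we prove rather than cite.

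The paper contains the following results.

1. A direct proof of (MVI) and its stopped form, for a larger event and at arbitrary, possibly infinite, random times (Theorem 3.1).
2. The backward inequality and the matrix Doob's inequality, from the same display (Theorem 4.1 and Corollary 4.2).
3. A characterization of the linear scalarizations that detect every crossing (Proposition 5.1).
4. A direct proof of the randomized inequality (Theorem 5.2).

Section 2 supplies the one matrix fact we need and discusses earlier work. Sections 3 and 4 treat forward and backward time. Section 5 compares the proof with the original and gives extensions. The proof of the main theorem consists of Fact 1 and Section 3 alone.

## 2 Preliminaries and Related Work

### 2.1 Matrix Analysis

We write $\mathcal S_d$, $\mathcal S_d^+$ and $\mathcal S_d^{++}$ for the real symmetric, PSD and positive definite $d\times d$ matrices. Throughout, $\mathbf A\in\mathcal S_d^{++}$ is deterministic, and

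$$\ell(\mathbf X)=\operatorname{tr}(\mathbf X\mathbf A^{-1}),\qquad Z_n=\ell(\mathbf Y_n).$$

Being linear, $\ell$ commutes with expectations and conditional expectations. We abbreviate $\mathbb E(Z\mathbb 1_H)$ to $\mathbb E(Z;H)$.

**Fact 1 (Weighted Trace).** *If $\mathbf X\succeq0$, then $\ell(\mathbf X)\ge0$ and $\mathbf X\preceq\ell(\mathbf X)\mathbf A$.*

*Proof.* The matrix $\mathbf B=\mathbf A^{-1/2}\mathbf X\mathbf A^{-1/2}$ has nonnegative eigenvalues that sum to $\ell(\mathbf X)$. Hence $\ell(\mathbf X)\ge0$ and $\mathbf B\preceq\ell(\mathbf X)\mathbf I$. Multiply on both sides by $\mathbf A^{1/2}$. ∎

### 2.2 Scalar Maximal Inequalities

Ville (1939) showed that a nonnegative supermartingale $\{Z_n\}$ satisfies

$$\mathbb P(\exists n,\ Z_n\ge1)\le\mathbb EZ_0.\tag{VI}$$

The same bound holds for nonnegative backward submartingales (see Manole and Ramdas, 2023, Theorem 2). Ramdas and Manole (2023, Section 4) give a randomized refinement of (VI).

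Our scalar step is the classical decomposition by first crossing, which goes back to Kolmogorov's maximal inequality (see Doob, 1953), and we claim no novelty for it. Recently, de la Peña et al. (2026) kept all the terms of such a telescoping sum to turn (VI) into an identity.

### 2.3 Matrix Concentration Inequalities

Ahlswede and Winter (2002, Theorem 12) prove the matrix Markov's inequality

$$\mathbb P(\mathbf X\npreceq\mathbf A)\le\operatorname{tr}\big((\mathbb E\mathbf X)\mathbf A^{-1}\big)\tag{MMI}$$

for a random PSD matrix $\mathbf X$. Fact 1 is the observation behind their proof. Tropp (2011) and Howard et al. (2020) control matrix martingales through a different scalar supermartingale, the trace of a matrix exponential.

The closest work is that of Wang and Ramdas (2024), who apply (MMI) to a stopped matrix. Malekian and Ramdas (2024) follow the same route for the event $\{\exists n,\ \mathbf Y_n\succeq\mathbf A\}$. Our change is to apply the Ahlswede–Winter functional to the whole process at the outset. We know of no earlier proof of (MVI) that does so.

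## 3 Forward PSD Supermartingales

To allow infinite times, set $\mathbf Y_\infty=\lim_n\mathbf Y_n$ where the limit exists, and $\mathbf Y_\infty=0$ elsewhere. This agrees almost surely with the definition of Wang and Ramdas. They show that the limit exists almost surely, but we will not need that fact.

**Theorem 3.1 (Matrix Ville's Inequality).** *Every $\mathcal S_d^+$-valued supermartingale $\{\mathbf Y_n\}$ satisfies*

$$\mathbb P(\exists n,\ \mathbf Y_n\npreceq\mathbf A)\ \le\ \mathbb P(\exists n,\ Z_n\ge1)\ \le\ \operatorname{tr}\big((\mathbb E\mathbf Y_0)\mathbf A^{-1}\big).\tag{3}$$

*Moreover, for every random time $\tau\in\{0,1,\dots,\infty\}$, and in particular for every stopping time,*

$$\mathbb P(\mathbf Y_\tau\npreceq\mathbf A)\le\operatorname{tr}\big((\mathbb E\mathbf Y_0)\mathbf A^{-1}\big).\tag{4}$$

*Proof.* Fact 1 applied to $\mathbf Y_n$ gives $Z_n\ge0$ and $\mathbf Y_n\preceq Z_n\mathbf A$, which yields the first inequality in (3). Applied to $\mathbf Y_n-\mathbb E(\mathbf Y_{n+1}\mid\mathcal F_n)$, it gives $\mathbb E(Z_{n+1}\mid\mathcal F_n)\le Z_n$.

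Let $H_n=\{Z_k<1\text{ for all }k<n\}$ and $m_n=\mathbb E(Z_n;H_n)\ge0$. Since $H_{n+1}\in\mathcal F_n$, we have $m_{n+1}\le\mathbb E(Z_n;H_{n+1})$. Since $H_{n+1}\subseteq H_n$ and $Z_n\ge1$ on $H_n\setminus H_{n+1}$, it follows that

$$m_n-m_{n+1}\ \ge\ \mathbb E(Z_n;H_n\setminus H_{n+1})\ \ge\ \mathbb P(H_n\setminus H_{n+1}).\tag{5}$$

The events $H_n\setminus H_{n+1}$ partition $\{\exists n,\ Z_n\ge1\}$. Summing (5) bounds the probability of this event by $m_0=\ell(\mathbb E\mathbf Y_0)$, which proves (3).

The set $\{\mathbf X:\mathbf X\preceq\mathbf A\}$ is closed and contains $0$. So a path that lies in it at all finite times also lies in it at time $\tau$, and (4) follows from (3). ∎

## 4 Backward PSD Submartingales

In backward time we split according to the last crossing instead of the first.

**Theorem 4.1 (Backward Matrix Ville's Inequality).** *Both inequalities in (3) hold for every $\mathcal S_d^+$-valued backward submartingale $\{\mathbf Y_n\}$.*

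*Proof.* As before, Fact 1 gives the first inequality, together with $Z_n\ge0$ and $\mathbb E(Z_n\mid\mathcal G_{n+1})\ge Z_{n+1}$. Fix $N$, and let

$$H_n=\{Z_k\ge1\text{ for some }k\text{ with }n\le k\le N\},\qquad m_n=\mathbb E(Z_n;H_n).$$

Since $H_{n+1}\in\mathcal G_{n+1}$, we again have $m_{n+1}\le\mathbb E(Z_n;H_{n+1})$. The events $H_n$ decrease and $Z_n\ge1$ on $H_n\setminus H_{n+1}$, so (5) holds unchanged. Summing over $n\le N$ and using $H_{N+1}=\varnothing$ gives

$$\mathbb P(H_0)\le\mathbb E(Z_0;H_0)\le\ell(\mathbb E\mathbf Y_0).\tag{6}$$

Let $N\to\infty$. ∎

The middle term of (6) also recovers Theorem 4.2 of Wang and Ramdas (2024).

**Corollary 4.2 (Matrix Doob's Inequality).** *Let $\{\mathbf X_n\}$ be an $\mathcal S_d^+$-valued submartingale, meaning that (1) holds with the order reversed. For $E=\{\exists n\le N,\ \mathbf X_n\npreceq\mathbf A\}$,*

$$\mathbb P(E)\le\operatorname{tr}\big(\mathbb E(\mathbf X_N\mathbb 1_E)\mathbf A^{-1}\big).$$

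*Proof.* For $n\le N$, put $\mathbf Y_n=\mathbf X_{N-n}$ and $\mathcal G_n=\mathcal F_{N-n}$. The derivation of (6) applies equally to $H_n=\{\mathbf Y_k\npreceq\mathbf A\text{ for some }k\text{ with }n\le k\le N\}$, for which $H_0=E$. ∎

## 5 Remarks and Extensions

### 5.1 Comparison with the Original Proof

The original argument passes from matrices to scalars twice. It first uses the quadratic forms $\mathbf v^{\mathsf T}\mathbf Y_n\mathbf v$ to lift scalar martingale theorems to matrices. It then takes a trace inside (MMI). Using one functional from the start removes all the intermediate matrix statements.

| Statement | Ingredients in Wang and Ramdas (2024) | Ingredients here |
|---|---|---|
| Time-uniform (MVI) | Quadratic-form criterion (Lemma 3.1), matrix optional stopping (Theorem 3.3), (MMI) | Fact 1 and (5) |
| Stopped (MVI) | The above, and matrix convergence (Theorem 3.2) | An inclusion of events |
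| Backward (MVI) | Submartingale optional stopping (Lemma 4.1), (MMI), matrix Doob's inequality (Theorem 4.2), time reversal | Fact 1 and (5) |

The scalar convergence and optional stopping theorems on which the middle column rests are not needed either. The inequality (MMI) becomes the special case of Theorem 3.1 in which the process is constant in time.

### 5.2 Tightness of the Weighted Trace

Every linear functional on $\mathcal S_d$ has the form $\mathbf X\mapsto\operatorname{tr}(\mathbf X\mathbf W)$. Among those that detect all crossings, $\ell$ is the smallest.

**Proposition 5.1.** *Let $\mathbf W\in\mathcal S_d$. Then $\operatorname{tr}(\mathbf X\mathbf W)\ge1$ for all $\mathbf X\in\mathcal S_d^+$ with $\mathbf X\npreceq\mathbf A$ if and only if $\mathbf W\succeq\mathbf A^{-1}$.*

*Proof.* If $\mathbf W\succeq\mathbf A^{-1}$ and $\mathbf X\succeq0$, then

$$\operatorname{tr}(\mathbf X\mathbf W)-\ell(\mathbf X)=\operatorname{tr}\big(\mathbf X^{1/2}(\mathbf W-\mathbf A^{-1})\mathbf X^{1/2}\big)\ge0,$$

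and Fact 1 applies. Conversely, take $\mathbf v$ with $\mathbf v^{\mathsf T}\mathbf A^{-1}\mathbf v=1$, and let $\mathbf X=t\mathbf v\mathbf v^{\mathsf T}$ with $t>1$. Then $\mathbf A^{-1/2}\mathbf X\mathbf A^{-1/2}$ has eigenvalue $t$, so $\mathbf X\npreceq\mathbf A$ and therefore $t\,\mathbf v^{\mathsf T}\mathbf W\mathbf v\ge1$. Letting $t\downarrow1$ and rescaling $\mathbf v$ gives $\mathbf W\succeq\mathbf A^{-1}$. ∎

This explains the non-reducibility statement of Wang and Ramdas. Their Section 5.1 compares (MVI) with two scalarizations. The plain trace corresponds to $\mathbf W=c\mathbf I$, which needs $c\ge1/\lambda_{\min}(\mathbf A)$ and so matches $\ell$ only when $\mathbf A$ is a multiple of $\mathbf I$. A quadratic form corresponds to a $\mathbf W$ of rank one, which never qualifies when $d\ge2$. The choice $\mathbf W=\mathbf A^{-1}$ lies outside that comparison.

The larger event in (3) has two further uses.

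- **Testing.** Suppose $\mathbf Y_0=\mathbf I$ and $\operatorname{tr}(\mathbf A^{-1})=\alpha<1$. Rejecting when $Z_n\ge1$ has level $\alpha$, and on every path it occurs no later than rejecting when $\mathbf Y_n\npreceq\mathbf A$. The gain can be strict. Take $\mathbf A=(d/\alpha)\mathbf I$, and let $\mathbf Y_1=\mathbf Y_2=\cdots$ equal $\mathbf I/\alpha$ with probability $\alpha$ and $0$ otherwise. The two probabilities in (3) are then $0$ and $\alpha$.
- **The ordered event.** If $\mathbf Y_n\succeq\mathbf A$, then $Z_n\ge d$. Applying (3) with $d\mathbf A$ in place of $\mathbf A$ gives $\mathbb P(\exists n,\ \mathbf Y_n\succeq\mathbf A)\le\ell(\mathbb E\mathbf Y_0)/d$, which is Theorem 2.19 of Malekian and Ramdas (2024).

### 5.3 Randomization

A random variable $U\ge0$ is *super-uniform* if $\mathbb P(U\le x)\le x$ for all $x\ge0$. The next statement contains both parts of Theorem 5.5 of Wang and Ramdas (2024).

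**Theorem 5.2 (Randomized Matrix Ville's Inequality).** *Let $\{\mathbf Y_n\}$ be an $\mathcal S_d^+$-valued supermartingale and $\tau\le\infty$ a stopping time. If $U$ is super-uniform and independent of $\mathcal F_\infty=\sigma(\bigcup_n\mathcal F_n)$, then*

$$\mathbb P\big(\mathbf Y_n\npreceq\mathbf A\text{ for some }n<\tau,\ \text{ or }\ \mathbf Y_\tau\npreceq U\mathbf A\big)\le\operatorname{tr}\big((\mathbb E\mathbf Y_0)\mathbf A^{-1}\big).$$

*Proof.* Let $T=\tau\wedge\inf\{n:Z_n\ge1\}$ and $H_n=\{T\ge n\}$. Since $H_{n+1}\in\mathcal F_n$, the first inequality of (5) holds. Summing it over $n<N$ gives

$$\mathbb EZ_{T\wedge N}=\sum_{n<N}\mathbb E(Z_n;T=n)+m_N\le\mathbb EZ_0.$$

Our convention for $\mathbf Y_\infty$ ensures $Z_\infty=\ell(\mathbf Y_\infty)\le\liminf_nZ_n$. Fatou's lemma therefore gives $\mathbb EZ_T\le\mathbb EZ_0$.

On $\{T<\tau\}$ we have $Z_T\ge1$. On $\{T=\tau\}$, Fact 1 shows that $\mathbf Y_n\preceq\mathbf A$ for all $n<\tau$, and that $\mathbf Y_\tau\npreceq U\mathbf A$ forces $U<Z_T$. In both cases the event in the theorem has conditional probability at most $Z_T$ given $\mathcal F_\infty$. Take expectations. ∎

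## 6 Conclusion

The matrix Ville's inequality follows from the bound $\mathbf X\preceq\operatorname{tr}(\mathbf X\mathbf A^{-1})\mathbf A$ and one telescoping sum, in forward and backward time alike. For sequential testing, a threshold matrix $\mathbf A$ chosen in advance acts as a weight $\mathbf A^{-1}$ on the trace. The resulting scalar test has the same error guarantee and is at least as powerful as the Loewner-order test.
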